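\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,dsfont,cite}
\allowdisplaybreaks

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\tv}[1]{\left\|#1\right\|_{\mathsf{TV}}}
\newcommand{\pU}{p^{(\mathsf{U})}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{A Direct Proof of the Secrecy-Capacity Theorem for Semi-Deterministic Wiretap Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Goldfeld and Permuter's characterization of the rates achievable with secrecy and stealth over the semi-deterministic wiretap broadcast channel (WTBC). The original converse turns a wiretap code into a code for a Gelfand-Pinsker broadcast channel, invokes the converse for that channel, and transfers the outcome back. Here no second channel is needed. Secrecy and stealth are used only through one lower bound on the joint entropy of the messages and the eavesdropper's observation, and a telescoping sum turns this bound into the rate constraints. For the direct part, a single estimate of the entropy of random bin indices yields reliability, secrecy and stealth, all with exponential decay. Typical sets, covering lemmas and Fourier-Motzkin elimination are not used. The same argument gives the companion theorem for the physically degraded WTBC with an informed receiver. In both cases the closure of the set of achievable rates is determined exactly. An example shows that it need not be convex, so the original formulas require a convex hull when capacity is defined as a convex closure.
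\end{abstract}

\section{Introduction}\label{SEC:intro}

The wiretap channel of Wyner~\cite{Wyner} models confidential communication with one receiver in the presence of an eavesdropper. Its secrecy-capacity, found in general by Csisz\'ar and K\"orner~\cite{CK}, can be written as
\begin{equation}
\max_{p_{U,X}}\Big[H(U|Z)-H(U|Y)\Big],
\end{equation}
where $X$ is the input and $Y$ and $Z$ are the outputs at the receiver and the eavesdropper. A wiretap broadcast channel (WTBC) has two receivers, each with its own message. It is semi-deterministic (SD) if the first output $Y_1$ is a function of $X$. Benammar and Piantanida~\cite{BP} solved the SD case under weak secrecy when the second receiver is less noisy than the eavesdropper. Goldfeld and Permuter~\cite{GP} dispensed with that ordering by asking also for stealth~\cite{HK}, which means that the eavesdropper's sequence must look independent and identically distributed (i.i.d.). In entropy form, their main theorem describes the rates by the union over $p_{U,X}$ of
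\begin{equation}\label{EQ:entropy_form}
\begin{aligned}
R_1&\leq H(Y_1|Z),\\
R_2&\leq H(U|Z)-H(U|Y_2),\\
R_1+R_2&\leq H(Y_1,U|Z)-H(U|Y_2).
\end{aligned}
\end{equation}
Their proof rests on an analogy with Gelfand-Pinsker (GP) channels~\cite{GelPin} and on two earlier multiuser coding theorems. This paper derives \eqref{EQ:entropy_form} from textbook facts alone.

\subsection{The Proof and its Implications}

The converse in~\cite{GP} first builds, from the given wiretap code, a broadcast channel with i.i.d.\ states and a code for it. It then imports the multi-letter bounds of Lapidoth and Wang~\cite{LW}, whose derivation has to be rechecked for stochastic encoders. Finally, it moves each information term back to the wiretap distribution. The reason for this route is that~\cite{LW} repeatedly uses the exact independence of the state symbols from each other and from the messages, which the eavesdropper's sequence $\bZ$ does not enjoy.

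We observe that one inequality can take the place of all these independence relations:
\begin{equation}\label{EQ:key}
H(M_1,M_2,\bZ)\geq n\big[R_1+R_2+H(Z)\big]-o(n).
\end{equation}
Here $M_1$ and $M_2$ are the messages and $Z$ is a uniformly chosen entry of $\bZ$. The wiretap code itself satisfies \eqref{EQ:key}. Thus $\bZ$ can be counted as a third message of rate $H(Z)$, and it remains to bound three joint entropies from above. Those upper bounds require no independence.

The direct part in~\cite{GP} specializes an inner bound with four auxiliary variables from~\cite{YAG}, and inspects its proof to confirm stealth. We instead bin the two sequences that appear in \eqref{EQ:entropy_form} and bound the entropy of the bin indices by one application of Jensen's inequality. At low binning rates the bound gives secrecy and stealth, and at high rates it gives decodability.

Nothing in the theorem is lost. The codes converge exponentially fast, the encoders may be stochastic, and $|\mathcal{X}|+1$ values suffice for $U$. Moreover, the converse assumes no rate of convergence. The second theorem of~\cite{GP}, on physically degraded (PD) channels, was proved there using a separate superposition code, a soft-covering lemma and the converse of~\cite{Steinberg}. Here it takes a few additional lines. One correction to both statements, concerning convexity, is explained in Remark~\ref{REM:convex}.

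\subsection{Earlier Work and Sources of the Ideas}

The closest predecessor of our converse is that of Lapidoth and Wang~\cite{LW}. The two candidate auxiliary variables, and the idea of choosing between them according to the code, are theirs and are also used in~\cite{GP}. The telescoping form of the Csisz\'ar sum identity is due to Kramer~\cite{Kramer}; Hou and Kramer~\cite{HK} applied it to the single-receiver wiretap channel with stealth.

Obtaining a channel code by conditioning an i.i.d.\ source on its bin indices is the method of Yassaee, Aref and Gohari~\cite{YAG}; see also Renes and Renner~\cite{RR}. Both thresholds in our binning lemma are known: one is that of~\cite[Theorem~1]{YAG}, and the other is that of Slepian and Wolf~\cite{SW}. Our estimate follows Hayashi's treatment of privacy amplification for one source~\cite{Hayashi}. The entropy that remains after hashing one source was studied by Tan and Hayashi~\cite{TH}. What this paper adds is the replacement of the analogy by \eqref{EQ:key}, the arrangement of the direct part around one calculation that covers both thresholds, and the example on convexity.

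\subsection{Organization}

Sections~\ref{SEC:prelim} and~\ref{SEC:setup} fix the notation and the model. Three lemmas are stated in Section~\ref{SEC:tools}, and the theorems in Section~\ref{SEC:results}. All proofs appear in Section~\ref{SEC:proofs}, and Section~\ref{SEC:summary} concludes.

\section{Notations and Preliminaries}\label{SEC:prelim}

All alphabets are finite. Logarithms are natural and rates are in nats unless stated otherwise. We write $[a:b]$ for the integers between $a$ and $b$, boldface letters for sequences of length $n$, and $Y_{[i:j]}$ for $(Y_i,\ldots,Y_j)$, which is empty if $i>j$. The distributions on $\mathcal{X}$ form the set $\mathcal{P}(\mathcal{X})$, the uniform one is $\pU_{\mathcal{X}}$, and $p^n$ is the $n$-fold product of $p$. Relative entropy is $\D(p\|q)$, and $\tv{p-q}=\frac12\sum_x|p(x)-q(x)|$. A sequence is \emph{exponentially small} if it is at most $e^{-n\gamma}$ for some $\gamma>0$ and all large $n$. We write $a_n\lesssim b_n$ for $a_n\leq b_n+o(n)$.

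Besides the chain rule and Fano's inequality, we use the following standard facts.
\begin{enumerate}
\item[(F1)] Total variation is a metric that does not increase under marginalization. It satisfies $\tv{p_Ap_{B|A}-q_Ap_{B|A}}=\tv{p_A-q_A}$, the coupling bound $\tv{p_A-p_{A'}}\leq\mathbb{P}(A\neq A')$, and Pinsker's inequality $\tv{p-q}\leq\sqrt{\D(p\|q)/2}$.
\item[(F2)] For $p,q\in\mathcal{P}(\mathcal{X})$, we have $|H(p)-H(q)|\leq\tv{p-q}\log|\mathcal{X}|+\log2$. This is Fano's inequality applied to a maximal coupling.
\item[(F3)] The maximum a posteriori (MAP) estimate of $A$ from $B$ errs with probability at most $H(A|B)$. Indeed, $1-\max_ap(a|b)\leq-\log\max_ap(a|b)\leq H(A|B=b)$.
\item[(F4)] (Support lemma \cite[Appendix~C]{EK}.) Let $g_1,\ldots,g_d$ be continuous real functions on $\mathcal{P}(\mathcal{X})$. Any $p_{U,X}$ can be replaced by one with $|\mathcal{U}|\leq d$ without changing the $d$ averages $\sum_up_U(u)g_j(p_{X|U=u})$.
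\end{enumerate}

\section{Problem Setup}\label{SEC:setup}

The model is that of~\cite{GP}. A WTBC is a memoryless channel $p_{Y_1,Y_2,Z|X}$ in which Receiver~$j$ sees $Y_j$ and the eavesdropper sees $Z$.

\begin{definition}[Channel Classes]
A WTBC is SD if $Y_1$ is a function of $X$, and PD if $p_{Y_1,Y_2,Z|X}=p_{Y_1,Z|X}\,p_{Y_2|Y_1}$. It has an informed receiver if Receiver~1 sees $(Y_1,Z)$ in place of $Y_1$.
\end{definition}

\begin{definition}[Code]
Let $\mathcal{M}_j=[1:e^{nR_j}]$ and $\mathcal{M}=\mathcal{M}_1\times\mathcal{M}_2$. An $(n,R_1,R_2)$-code $c$ consists of a stochastic encoder $\mathcal{M}\to\mathcal{P}(\mathcal{X}^n)$ and, for $j=1,2$, a function that maps the observation of Receiver~$j$ to an estimate $\hat M_j\in\mathcal{M}_j$.
\end{definition}

Let $P^{(c)}$ be the distribution that results when $M=(M_1,M_2)$ is uniform on $\mathcal{M}$ and is sent using $c$. With $\hat M=(\hat M_1,\hat M_2)$ and $q_Z\in\mathcal{P}(\mathcal{Z})$, reliability, secrecy and stealth are measured together by
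\begin{equation}
\epsilon(c,q_Z)\triangleq\tv{P^{(c)}_{M,\hat M,\bZ}-\pU_{\mathcal{M}}\,\mathds{1}_{\{\hat M=M\}}\,q_Z^n}.
\end{equation}

\begin{definition}[Achievability and Secrecy-Capacity]\label{DEF:ach}
A pair $(R_1,R_2)\in\mathbb{R}_+^2$ is achievable if $\epsilon(c_n,q_Z)$ is exponentially small for some $q_Z$ and some sequence of $(n,R_1,R_2)$-codes $c_n$. The closure of the set of achievable pairs is denoted by $\mathcal{A}_{\mathsf{WT}}$. Its convex closure, called the secrecy-capacity region in~\cite{GP}, is denoted by $\mathcal{C}_{\mathsf{WT}}$.
\end{definition}

\section{Entropy Bounds for Coding and Converses}\label{SEC:tools}

\subsection{Secrecy and Decoding from One Estimate}

To \emph{bin} a sequence at rate $r$ is to apply to it a random function whose values are independent and uniform on a set of size $e^{nr+o(n)}$. Different binning functions are independent of each other and of the sources. Information measures are computed with the functions held fixed, and $\E_h$ denotes the average over the functions.

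\begin{lemma}[Entropy of Bin Indices]\label{LEM:bin}
Let $(\bS_1,\ldots,\bS_k,\bB)$ consist of $n$ i.i.d.\ copies of $(S_1,\ldots,S_k,B)\sim p$. Bin each $\bS_j$ at rate $r_j$, let $K$ be the tuple of bin indices, and let $Q$ be the resulting distribution. For $J\subseteq[1:k]$, put $S_J=(S_j)_{j\in J}$ and $r_J=\sum_{j\in J}r_j$.
\begin{enumerate}
\item If $r_J<H(S_J|B)$ for all $J\neq\emptyset$, then $\E_h\D\big(Q_{K,\bB}\big\|\pU p_B^n\big)$ is exponentially small.
\item If $r_J>H(S_J|S_{J^c},B)$ for all $J\neq\emptyset$, then $\E_hH(\bS_1,\ldots,\bS_k|K,\bB)$ is exponentially small.
\end{enumerate}
\end{lemma}

Only $k\leq2$ will be needed.

\subsection{Constructing Codes from Bins}

\begin{lemma}[From Bin Indices to Codes]\label{LEM:code}
Let $(\bU,\bX,\bY_1,\bY_2,\bZ)$ be i.i.d.\ according to $p=p_{U,X}p_{Y_1,Y_2,Z|X}$. Let $M\in\mathcal{M}$ and $F\in\mathcal{F}$ be functions of $(\bU,\bX)$, denote the joint distribution by $Q$, and set
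\begin{equation}\label{EQ:delta}
\delta\triangleq\D\Big(Q_{F,M,\bZ}\Big\|\pU_{\mathcal{F}\times\mathcal{M}}\,p_Z^n\Big)+H(M_1|F,\bY_1)+H(M_2|F,\bY_2).
\end{equation}
Then some $(n,R_1,R_2)$-code $c$ has $\epsilon(c,p_Z)\leq\sqrt{2\delta}+\delta$.
\end{lemma}

For an informed receiver, the lemma is applied with $(Y_1,Z)$ as the first output.

\subsection{Single-Letterization}

\begin{lemma}[Telescoping Bound]\label{LEM:tele}
Let $(A,\bY,\bS)$ have any joint distribution, and let $T$ be uniform on $[1:n]$ and independent of them. Then $U=(A,T,Y_{[1:T-1]},S_{[T+1:n]})$ satisfies
\begin{equation}
H(A,\bS)\leq n\big[I(U;Y_T)+H(S_T|U)\big]+H(A|\bY).
\end{equation}
\end{lemma}

\section{Secrecy-Capacity Results}\label{SEC:results}

In this section, information measures refer to $p_{U,X}p_{Y_1,Y_2,Z|X}$, and unions range over all $p_{U,X}$ with $|\mathcal{U}|\leq|\mathcal{X}|+1$.

\subsubsection{\underline{Semi-Deterministic WTBCs}}
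Let $\mathcal{R}_{\mathsf{SD}}(p_{U,X})$ be the set of $(R_1,R_2)\in\mathbb{R}_+^2$ with
\begin{subequations}\label{EQ:SD}
\begin{align}
R_1&\leq H(Y_1|Z),\\
R_2&\leq I(U;Y_2)-I(U;Z),\label{EQ:SD2}\\
R_1+R_2&\leq H(Y_1|Z)+I(U;Y_2)-I(U;Y_1,Z).\label{EQ:SD12}
\end{align}
\end{subequations}
By the chain rule, these are the bounds in \eqref{EQ:entropy_form}.

\begin{theorem}[SD-WTBC; Theorem~1 of \cite{GP}]\label{TM:SD}
Every SD-WTBC satisfies
\begin{equation}
\mathcal{A}_{\mathsf{WT}}=\bigcup_{p_{U,X}}\mathcal{R}_{\mathsf{SD}}(p_{U,X}).
\end{equation}
In particular, $\mathcal{C}_{\mathsf{WT}}$ is the convex hull of this union.
\end{theorem}

\subsubsection{\underline{Physically Degraded WTBCs with an Informed Receiver}}
Let $\mathcal{R}_{\mathsf{PD}}(p_{U,X})$ be the set of $(R_1,R_2)\in\mathbb{R}_+^2$ with
\begin{equation}\label{EQ:PD}
R_1\leq I(X;Y_1|U,Z),\qquad R_2\leq I(U;Y_2)-I(U;Z).
\end{equation}

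\begin{theorem}[PD-WTBC; Theorem~2 of \cite{GP}]\label{TM:PD}
Every PD-WTBC with an informed receiver satisfies
\begin{equation}
\mathcal{A}_{\mathsf{WT}}=\bigcup_{p_{U,X}}\mathcal{R}_{\mathsf{PD}}(p_{U,X}).
\end{equation}
In particular, $\mathcal{C}_{\mathsf{WT}}$ is the convex hull of this union.
\end{theorem}

\begin{remark}[Convergence Rate and Prescribed Targets]
The converses below assume only that $\epsilon(c_n,q_Z)\to0$. They produce a distribution with $p_Z=q_Z$, and the direct parts use the target $p_Z$. Hence both theorems also hold for a prescribed $q_Z$, with the unions restricted to $p_Z=q_Z$.
\end{remark}

\begin{remark}[Comparison to the Original Statements]\label{REM:convex}
In~\cite{GP}, the unions are equated with $\mathcal{C}_{\mathsf{WT}}$ and no convex hull is taken. Theorems~\ref{TM:SD} and~\ref{TM:PD} contain both operational claims made there: every achievable pair lies in the union, and every point of the union is a limit of achievable pairs. They give the printed equalities whenever the unions are convex. By the next proposition, this is not always the case. The usual time-sharing argument fails because concatenating codes with different targets $q_Z$ violates stealth.
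\end{remark}

\begin{proposition}[Failure of Convexity]\label{PROP:convex}
There is a WTBC that is both SD and PD for which $\mathcal{A}_{\mathsf{WT}}$ is not convex, whether or not Receiver~1 is informed.
\end{proposition}

\section{Proofs}\label{SEC:proofs}

\subsection{Proof of Lemma~\ref{LEM:bin}}

Let $N_j$ be the number of bins for $\bS_j$. Put $N_J=\prod_{j\in J}N_j$ and $N=N_{[1:k]}$, and define the positive random variables
\[
a_J\triangleq N_J\,p^n(\bS_J|\bB),\qquad a_\emptyset=1.
\]
Fix a realization $(\mathbf{s},\mathbf{b})$ of the sources, where $\mathbf{s}=(\mathbf{s}_1,\ldots,\mathbf{s}_k)$. A tuple $\mathbf{s}'$ with $\{j:\mathbf{s}'_j=\mathbf{s}_j\}=J$ receives the same indices as $\mathbf{s}$ with probability $N_J/N$. Given $\mathbf{b}$, such tuples have total probability at most $p^n(\mathbf{s}_J|\mathbf{b})$. For this realization, therefore, $\E_hQ(K|\mathbf{b})\leq\sum_Ja_J/N$. Jensen's inequality now gives
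\begin{equation}\label{EQ:jensen}
\log N-\E_hH(K|\bB)\leq\E\log\sum_Ja_J.
\end{equation}

Suppose that $r_J-H(S_J|B)$ has a unique maximizer $J=L$. Subtract $\E\log a_L=\log N_L-nH(S_L|B)$ from \eqref{EQ:jensen}. For $0<t\leq1$, we obtain
\begin{align}
\log\frac{N}{N_L}+nH(S_L|B)-\E_hH(K|\bB)
&\leq\E\log\bigg(1+\sum_{J\neq L}\frac{a_J}{a_L}\bigg)\nonumber\\
&\stackrel{(a)}\leq\frac1t\sum_{J\neq L}\E\bigg[\Big(\frac{a_J}{a_L}\Big)^t\bigg]
\stackrel{(b)}=\frac1t\sum_{J\neq L}e^{o(n)}\psi_J(t)^n,\label{EQ:deficit}
\end{align}
where (a) uses $(1+\sum_Jx_J)^t\leq1+\sum_Jx_J^t$ and $\log(1+x)\leq x$, and (b) holds because the sources are i.i.d., with
\[
\psi_J(t)\triangleq\E\bigg[\bigg(\frac{e^{r_J}p(S_J|B)}{e^{r_L}p(S_L|B)}\bigg)^t\bigg].
\]
For $J\neq L$ we have $\psi_J(0)=1$ and
\[
\psi_J'(0)=\big[r_J-H(S_J|B)\big]-\big[r_L-H(S_L|B)\big]<0.
\]
A sufficiently small fixed $t$ thus makes \eqref{EQ:deficit} exponentially small.

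The hypothesis of Part~1 says that the unique maximizer is $L=\emptyset$. The left side of \eqref{EQ:deficit} is then $\log N-\E_hH(K|\bB)$, which is the expected divergence. The hypothesis of Part~2 says that the unique maximizer is $L=[1:k]$. The left side is then $\E_hH(\bS_1,\ldots,\bS_k|K,\bB)$, since $K$ is a function of $(\bS_1,\ldots,\bS_k)$.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{LEM:code}}

Extend $Q$ by letting $\hat M_j$ be the MAP estimate of $M_j$ from $(F,\bY_j)$. For $f\in\mathcal{F}$, let $c_f$ be the code that uses these decoders with $F=f$ and encodes $m$ by drawing $\bX$ from $Q_{\bX|F=f,M=m}$ (arbitrarily if $Q_{F,M}(f,m)=0$). Besides $Q$, consider three distributions of $(F,M,\hat M,\bZ)$:
\begin{itemize}
\item $P$, obtained by drawing $(F,M)$ uniformly and sending $M$ with $c_F$;
\item $Q'$, obtained from $Q$ by overwriting $\hat M$ with $M$;
\item the target $\Gamma=\pU_{\mathcal{F}\times\mathcal{M}}\,\mathds{1}_{\{\hat M=M\}}\,p_Z^n$.
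\end{itemize}
Under $Q$, the outputs given $(F,M,\bX)$ follow the channel law. Hence $P$ and $Q$ differ only in the distribution of $(F,M)$. By (F1) and (F3),
\begin{align*}
\frac1{|\mathcal{F}|}\sum_f\epsilon(c_f,p_Z)=\tv{P-\Gamma}
&\leq\tv{P-Q}+\tv{Q-Q'}+\tv{Q'-\Gamma}\\
&\leq\tv{\pU_{\mathcal{F}\times\mathcal{M}}-Q_{F,M}}+\mathbb{P}_Q(\hat M\neq M)+\tv{Q_{F,M,\bZ}-\pU_{\mathcal{F}\times\mathcal{M}}\,p_Z^n}\\
&\leq\sqrt{\delta/2}+\delta+\sqrt{\delta/2}.
\end{align*}
Some $c_f$ does at least as well as the average.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{LEM:tele}}

Let $d_i=H(Y_{[1:i]},S_{[i+1:n]}|A)$ and $U_i=(A,Y_{[1:i-1]},S_{[i+1:n]})$. The chain rule gives $d_{i-1}-d_i=H(S_i|U_i)-H(Y_i|U_i)$. Summing over $i$,
\[
H(A,\bS)-H(A,\bY)=d_0-d_n=n\big[H(S_T|U)-H(Y_T|U)\big].
\]
Adding $H(A,\bY)\leq nH(Y_T)+H(A|\bY)$ proves the claim.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{TM:SD}}

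\subsubsection{\underline{Direct}}
Since $\mathcal{A}_{\mathsf{WT}}$ is closed, it suffices to achieve each pair $(R_1,R_2)$ obtained by scaling a point of $\mathcal{R}_{\mathsf{SD}}(p_{U,X})$ by a factor in $(0,1)$. Suppose first that both rates are positive. All the bounds in \eqref{EQ:entropy_form} are then strict, so some $\rho>H(U|Y_2)$ satisfies
\begin{equation}\label{EQ:rates}
R_1<H(Y_1|Z),\qquad R_2+\rho<H(U|Z),\qquad R_1+R_2+\rho<H(Y_1,U|Z).
\end{equation}
In the i.i.d.\ model of Lemma~\ref{LEM:code}, bin $\bY_1$ into $M_1\in\mathcal{M}_1$, and bin $\bU$ into $(M_2,F)\in\mathcal{M}_2\times[1:e^{n\rho}]$. These indices are functions of $(\bU,\bX)$ because the channel is SD.

Consider the three terms of \eqref{EQ:delta}. The first has exponentially small mean by \eqref{EQ:rates} and Part~1 of Lemma~\ref{LEM:bin}, with $(S_1,S_2,B)=(Y_1,U,Z)$. The second is zero. The third is at most $H(\bU|F,\bY_2)$, which has exponentially small mean by Part~2, since $F$ alone is a bin index of $\bU$ at rate $\rho>H(U|Y_2)$. For each $n$, fix binning functions with $\delta\leq\E_h\delta$. Lemma~\ref{LEM:code} supplies the required codes.

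If $R_1=0$, take $M_1$ constant instead of binning $\bY_1$. If $R_2=0$, take $(M_2,F)$ constant instead of binning $\bU$. The same argument then needs only the individual bound on the positive rate, if there is one, and that bound is strict.

\subsubsection{\underline{Converse}}
Suppose that $\epsilon(c_n,q_Z)\to0$, and work under $P^{(c_n)}$. Let $T$ be uniform on $[1:n]$ and independent of everything else, and set $(X,Y_1,Y_2,Z)=(X_T,Y_{1,T},Y_{2,T},Z_T)$. By (F1) and (F2),
\[
H(M_1,M_2,\bZ)=n\big[R_1+R_2+H(q_Z)\big]+o(n).
\]
The distribution of $Z$ is within $\epsilon(c_n,q_Z)$ of $q_Z$, so $H(Z)\to H(q_Z)$. This proves \eqref{EQ:key}. The error probability is at most $\epsilon(c_n,q_Z)$, so Fano's inequality gives
\begin{equation}\label{EQ:fano}
H(M_1|\bY_1,\bZ)=o(n),\qquad H(M_2|\bY_2)=o(n).
\end{equation}

Define
\[
V\triangleq\big(M_2,T,Y_{2,[1:T-1]},Z_{[T+1:n]}\big),\qquad W\triangleq\big(V,Y_{1,[T+1:n]}\big).
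\]
Neither variable contains an output from time $T$. As the channel is memoryless, $(Y_1,Y_2,Z)$ given $(W,X)$ has distribution $p_{Y_1,Y_2,Z|X}$. Deleting $M_j$ from the left side of \eqref{EQ:key} reduces it by at most $nR_j$. Therefore
\begin{subequations}\label{EQ:three}
\begin{align}
n\big[R_1+H(Z)\big]&\lesssim H(M_1,\bZ)\stackrel{(a)}\lesssim H(\bY_1,\bZ)\leq nH(Y_1,Z),\\
n\big[R_2+H(Z)\big]&\lesssim H(M_2,\bZ)\stackrel{(b)}\lesssim n\big[I(V;Y_2)+H(Z|V)\big],\label{EQ:three2}\\
n\big[R_1+R_2+H(Z)\big]&\lesssim H(M_1,M_2,\bZ)\stackrel{(a)}\lesssim H(M_2,\bY_1,\bZ)\stackrel{(b)}\lesssim n\big[I(W;Y_2)+H(Y_1,Z|W)\big],
\end{align}
\end{subequations}
where (a) uses \eqref{EQ:fano}, and (b) uses \eqref{EQ:fano} and Lemma~\ref{LEM:tele} with $(A,\bY)=(M_2,\bY_2)$, first for $\bS=\bZ$ and then for $\bS=(\bY_1,\bZ)$.

Write $\Delta(U)=I(U;Y_2)-I(U;Z)$. Up to $o(1)$ terms, \eqref{EQ:three} reads
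\begin{equation}\label{EQ:VW}
R_1\leq H(Y_1|Z),\qquad R_2\leq\Delta(V),\qquad R_1+R_2\leq\Delta(W)+H(Y_1|W,Z).
\end{equation}
Let $U$ be whichever of $V$ and $W$ has the larger $\Delta$. Since $U$ is a function of $W$, we have $H(Y_1|W,Z)\leq H(Y_1|U,Z)$. Thus \eqref{EQ:VW} remains valid with $U$ in place of both $V$ and $W$. The resulting bounds are those of \eqref{EQ:SD}, because $\Delta(U)+H(Y_1|U,Z)$ equals the right side of \eqref{EQ:SD12}.

It remains to pass to the limit. The bounds depend only on $|\mathcal{X}|-1$ entries of $p_X$ and on the two numbers $H(Z|U)-H(Y_2|U)$ and $H(Y_1|U,Z)$. Each of these is an average of a continuous function of $p_{X|U=u}$. By (F4), we may take $|\mathcal{U}|\leq|\mathcal{X}|+1$ for every $n$. The distributions $p_{U,X}$ then lie in a fixed compact set on which the bounds are continuous, and any limit point has $(R_1,R_2)\in\mathcal{R}_{\mathsf{SD}}(p_{U,X})$. The same compactness shows that the union is compact. Hence it contains $\mathcal{A}_{\mathsf{WT}}$, and its convex hull is closed.\hfill$\blacksquare$

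\subsection{Proof of Theorem~\ref{TM:PD}}

\subsubsection{\underline{Direct}}
Scale a point of $\mathcal{R}_{\mathsf{PD}}(p_{U,X})$ as before. If both rates are positive, the bounds in \eqref{EQ:PD} are strict, and we can choose $\rho_1,\rho_2$ with
\[
H(X|U,Y_1,Z)<\rho_1<H(X|U,Z)-R_1,\qquad H(U|Y_2)<\rho_2<H(U|Z)-R_2.
\]
Bin $\bX$ into $(M_1,F_1)$ and $\bU$ into $(M_2,F_2)$, where $F_j\in[1:e^{n\rho_j}]$, and set $F=(F_1,F_2)$. The upper bounds on $\rho_1$ and $\rho_2$ imply the hypothesis of Part~1 of Lemma~\ref{LEM:bin} for $(S_1,S_2,B)=(X,U,Z)$. Degradedness gives $H(U|Y_1,Z)\leq H(U|Y_2)$. By Part~2 with $k=1$, the lower bounds on $\rho_1$ and $\rho_2$ therefore make the means of
\[
H(\bU|F_2,\bY_2),\qquad H(\bU|F_2,\bY_1,\bZ),\qquad H(\bX|F_1,\bU,\bY_1,\bZ)
\]
exponentially small. The first of these bounds $H(M_2|F,\bY_2)$, and the sum of the other two bounds $H(M_1|F,\bY_1,\bZ)$. Lemma~\ref{LEM:code} again supplies the codes.

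If $R_1=0$, take $(M_1,F_1)$ constant. If $R_2=0$, take $U$ and $(M_2,F_2)$ constant, which is allowed since $I(X;Y_1|U,Z)\leq I(U,X;Y_1|Z)=I(X;Y_1|Z)$.

\subsubsection{\underline{Converse}}
The derivations of \eqref{EQ:key}, \eqref{EQ:fano} and \eqref{EQ:three2} apply to any WTBC, with or without an informed receiver. Thus $R_2\leq\Delta(V)+o(1)$. For the other rate,
\begin{align*}
nR_1&\stackrel{(a)}\lesssim H(M_1|M_2,\bZ)\stackrel{(b)}\lesssim I(M_1;\bY_1|M_2,\bZ)\\
&\leq\sum_{i=1}^nH\big(Y_{1,i}\big|M_2,\bZ,Y_{1,[1:i-1]}\big)-H(\bY_1|M_1,M_2,\bX,\bZ)\\
&\stackrel{(c)}\leq n\big[H(Y_1|V,Z)-H(Y_1|X,Z)\big]=nI(X;Y_1|V,Z),
\end{align*}
where (a) follows from \eqref{EQ:key} and $H(M_2,\bZ)\leq n[R_2+H(Z)]$, and (b) follows from \eqref{EQ:fano}. For (c), degradedness allows us to add $Y_{2,[1:i-1]}$ to the conditioning in the $i$-th summand without changing it; we then drop $Y_{1,[1:i-1]}$ and $Z_{[1:i-1]}$. The subtracted entropy equals $nH(Y_1|X,Z)$ because the channel is memoryless. Take $U=V$ and pass to the limit as in Theorem~\ref{TM:SD}, with (F4) preserving $I(X;Y_1|U,Z)$ in place of $H(Y_1|U,Z)$.\hfill$\blacksquare$

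\subsection{Proof of Proposition~\ref{PROP:convex}}

Rates are in bits in this proof. Let $\mathcal{X}=\{0,1,a,b,c,d\}$ and $Y_1=X$. If $X\in\{0,1\}$, set $Z=1$ and $Y_2=X$. Otherwise, set $Z=0$ and let $Y_2$ be an independent fair bit. This channel is SD and PD. Since $Z$ is a function of $Y_1$, informing Receiver~1 changes nothing.

By Theorem~\ref{TM:SD}, $\mathcal{A}_{\mathsf{WT}}$ contains $(2,0)$, using a constant $U$ and $X$ uniform on $\{a,b,c,d\}$. It also contains $(0,1)$, using $U=X$ uniform on $\{0,1\}$. Suppose that the midpoint $(1,\frac12)$ lies in some $\mathcal{R}_{\mathsf{SD}}(p_{U,X})$, and let $\theta=p_Z(1)$. Then \eqref{EQ:SD12} and \eqref{EQ:SD2} give
\begin{align*}
\tfrac32&\leq H(X|Z)+I(U;Y_2)-I(U;X)\leq H(X|Z)\leq2-\theta,\\
\tfrac12&\leq I(U;Y_2)-I(U;Z)=I(U;Y_2|Z)-I(U;Z|Y_2)\leq\theta-I(U;Z|Y_2).
\end{align*}
These force $\theta=\frac12$ and $I(U;Z|Y_2)=0$. For both values of $y_2$, it follows that $p(u|y_2)=p(u|y_2,Z=0)=p(u|Z=0)$. Hence $I(U;Y_2)=0$, contradicting the second line. By Theorem~\ref{TM:SD}, the midpoint is not in $\mathcal{A}_{\mathsf{WT}}$.\hfill$\blacksquare$

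\section{Concluding Remarks and Future Work}\label{SEC:summary}

Both secrecy-capacity theorems of~\cite{GP} follow from one binning estimate and one telescoping sum. The proof also explains why the wiretap and GP regions have the same form. The only property of $\bZ$ needed for the rate bounds is \eqref{EQ:key}. An i.i.d.\ state that is independent of the messages has this property by definition, and an eavesdropper's observation has it by secrecy and stealth.

We have not treated the variant with cooperating receivers in~\cite[Corollary~1]{GP}. Nor does the argument settle the SD-WTBC without stealth, where $H(\bZ)$ may fall short of $nH(Z)$ by an amount linear in $n$. In that problem time-sharing is allowed, so Proposition~\ref{PROP:convex} shows that dropping stealth can enlarge the set of achievable rates. It would be interesting to know whether that set can be larger than $\mathcal{C}_{\mathsf{WT}}$.

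\end{document}
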